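\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\hol}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sS}{\mathcal S}
\newcommand{\sV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\SU}{SU}
\numberwithin{equation}{section}

\begin{document}

\title[Fundamental Groups of Rigid Manifolds with $c_1=0$]{A Classification of the Fundamental Groups of Rigid K\"ahler Manifolds with $c_1=0$}
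\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fundamental groups of rigid compact K\"ahler manifolds with vanishing first Chern class. They are exactly the finitely generated virtually abelian groups whose holonomy representation has no self-conjugate irreducible constituent. In particular, every finite group is the fundamental group of a rigid projective manifold with trivial canonical bundle. The main step is the construction, for every prime $p$, of a rigid Calabi-Yau manifold with fundamental group $\ZZ_p$. For odd $p$ it is a crepant resolution of a quotient of a product of $p$ Fermat hypersurfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rigid manifolds are the compact complex manifolds whose complex structure cannot be deformed. Bauer and Catanese \cite{BC} compared the various ways to make this precise, and showed that Kodaira dimension $0$ occurs among rigid manifolds exactly in the dimensions $n\geq 3$. We use the following terminology.

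\begin{definition}\label{defrigid}
Let $X$ be a compact complex manifold with tangent sheaf $\Theta_X$.

1) We call $X$ {\em rigid} if $H^1(X,\Theta_X)=0$.

2) We call $X$ {\em \'etale rigid} if all its finite unramified covers are rigid.

3) We call $X$ a {\em Calabi-Yau manifold} if it is projective of dimension $n\geq 3$, $K_X$ is trivial, $\pi_1(X)$ is finite, and the universal cover has no non-zero holomorphic $k$-forms for $0<k<n$.
\end{definition}

\begin{rem}
1) We are concerned with compact K\"ahler manifolds whose real first Chern class vanishes. Their canonical bundle is torsion, so they are minimal of Kodaira dimension $0$.

2) Condition 1) is called \emph{infinitesimal} rigidity in \cite{BC}. For our manifolds the Kuranishi space is smooth \cite{Ran}. By \cite[Theorem 2.3]{BC} the condition therefore holds if and only if all small deformations of $X$ are isomorphic to $X$.

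3) Condition 3) means that the Ricci-flat K\"ahler metrics of $X$ have holonomy group $\SU(n)$.
\end{rem}

The basic example is Beauville's simply connected rigid Calabi-Yau threefold \cite{Be1}, the resolution of $E^3/\langle\zeta_3\cdot\Id\rangle$, where $E$ is the Fermat elliptic curve. Analogues in higher dimensions are due to Cynk and Hulek \cite{CH}. Bauer and Gleissner \cite{BG} began a classification with the diagonal actions on products of elliptic curves which are faithful on each factor. They found that only $\ZZ_3^2$ and the Heisenberg group $\He(3)$ can act freely and rigidly in this way, and they told the quotients apart by their (orbifold) fundamental groups. Their list also contains rigid Calabi-Yau threefolds with fundamental group $\ZZ_3$. The classification has been carried on for torus quotients of dimension three and four \cite{DG,GK,Kot}, and free rigid actions of abelian groups on products of curves are studied in \cite{Ru}. Free actions of groups of order up to $16$ on rigid Calabi-Yau threefolds appear in \cite{FS}.

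These results leave the impression that rigidity restricts the fundamental group severely. Here we find the exact restriction, with no assumption on the dimension or on the way the manifold is built.

By the Beauville-Bogomolov decomposition theorem \cite{Be2}, the fundamental group $\Gamma$ of a compact K\"ahler manifold with $c_1=0$ is finitely generated and virtually abelian. Such a group has a normal subgroup $\Lambda\simeq\ZZ^m$ of finite index, $m\geq 0$, and acts on $\Lambda\otimes\CC$ by conjugation. This \emph{holonomy representation} has finite image and does not depend on $\Lambda$. We say that $\Gamma$ is \emph{of complex type} if no irreducible constituent of $\Lambda\otimes\CC$ is isomorphic to its complex conjugate. Our main result is:

\begin{theorem}\label{1}
For a group $\Gamma$ the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is the fundamental group of a rigid compact K\"ahler manifold with $c_1=0$,
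\item in each sufficiently large dimension there is a rigid projective manifold with trivial canonical bundle and fundamental group $\Gamma$,
\item $\Gamma$ is finitely generated, virtually abelian and of complex type.
\end{enumerate}
\end{theorem}

For a finite group condition (3) is empty, and we obtain more:

\begin{theorem}\label{2}
Every finite group is the fundamental group of an \'etale rigid projective manifold with trivial canonical bundle. Conversely, an \'etale rigid compact K\"ahler manifold with $c_1=0$ has finite fundamental group.
\end{theorem}

If no condition is imposed on the deformations or on the canonical bundle, then all finite groups occur by a theorem of Serre, and the virtually abelian groups which occur were described by Baues and Riesterer \cite{BR}.

The difficult case of both theorems is that of a group of prime order, where taking products does not help (cf. Remark \ref{noshortcut}). It is settled by the following result.

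\begin{theorem}\label{3}
For every prime $p$ there is an \'etale rigid Calabi-Yau manifold with fundamental group $\ZZ_p$. Its dimension is $p(p-2)$ if $p$ is odd and $3$ if $p=2$.
\end{theorem}

\begin{rem}
1) For $p=3$ we recover the resolution of the threefold $X_3$ of \cite{BG}. The case $p=2$ is not new either (cf. \cite{FS}), and we include a short proof for completeness. We know of no earlier construction which works for infinitely many primes.

2) The cyclic shift of the coordinates acts freely on the Fermat hypersurface $Y\subset\PP^{p-1}$ of degree $p$, but the quotient has moduli. Dividing by the diagonal automorphisms of determinant one, as Greene and Plesser do \cite{GP}, still leaves the deformation given by the product of the coordinates. The remaining diagonal automorphisms remove this deformation, but their compositions with the shift have fixed points. We therefore take $p$ copies of $Y$ and twist the shift differently on each of them. The model for this twist is the action which defines $X_3$ in \cite{BG}.

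3) For $p\geq 5$ the resulting quotient is singular in codimension two. We need a resolution which is crepant, projective and compatible with the shift. It comes from a triangulation with a cyclic symmetry (Theorem \ref{triang}).

4) The universal covers of the manifolds in Theorems \ref{1} and \ref{2} are in general products. We do not determine which finite groups occur for rigid manifolds with holonomy $\SU(n)$.
\end{rem}

The paper is structured as follows. In Section \ref{sechol} we show that condition (3) of Theorem \ref{1} is necessary and construct the torus factor of our manifolds. Section \ref{sectri} is purely combinatorial and contains the triangulation. In Section \ref{secfermat} we use it to obtain simply connected rigid Calabi-Yau manifolds from Fermat hypersurfaces. In the last section we construct the free actions and prove Theorems \ref{3}, \ref{1} and \ref{2}.

We write $\ZZ_d:=\ZZ/d\ZZ$, $\zeta_d:=\exp(2\pi\sqrt{-1}/d)$ and $\mu_d:=\langle\zeta_d\rangle$.

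\section{Rigid actions and the holonomy representation}\label{sechol}

In this short section we explain the role of the groups of complex type.

\begin{definition}
A holomorphic action of a finite group $G$ on a compact complex manifold $X$, faithful or not, is {\em rigid} if $H^1(X,\Theta_X)^G=0$.
\end{definition}

\begin{rem}\label{basic}
1) If the action is free, then $H^1(X/G,\Theta_{X/G})\simeq H^1(X,\Theta_X)^G$. In particular, a free quotient of a rigid manifold is rigid.

2) A simply connected compact K\"ahler manifold $M$ with $c_1=0$ satisfies $H^0(M,\Theta_M)=H^1(M,\hol_M)=0$, see \cite{Be2}. By K\"unneth's formula, a product of rigid manifolds of this kind is rigid. For a complex torus $T=V/\Lambda$ the same formula gives
\begin{equation}\label{kunneth}
H^1(T\times M,\Theta)\simeq\Hom(\overline V,V)\oplus H^1(M,\Theta_M).
\end{equation}
The first summand is $H^0(T\times M,\Theta)\otimes H^1(T\times M,\hol)$, embedded by the cup product.
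\end{rem}

\begin{proposition}\label{necessary}
Let $X$ be a rigid compact K\"ahler manifold with $c_1=0$. Then $\pi_1(X)$ is finitely generated, virtually abelian and of complex type. If $X$ is \'etale rigid, then $\pi_1(X)$ is finite.
\end{proposition}

\begin{proof}
By the decomposition theorem, $X$ has a finite unramified cover $X'=T\times M$ with $T=V/\Lambda$ and $M$ as in Remark \ref{basic}. Every finite unramified cover of $X'$ has the same form, so we may assume that $X'\to X$ is Galois, with group $G=\pi_1(X)/\Lambda$.

The group $G$ acts on $V=H^0(X',\Theta)$, which is dual to $H^0(X',\Omega^1)$. By Hodge theory we have isomorphisms of $G$-modules
\[
H^1(X',\hol)\simeq\overline V^{\ast}\qquad\text{and}\qquad\Lambda\otimes\CC=H_1(X',\CC)\simeq V\oplus\overline V .
\]
Since $X$ is rigid, \eqref{kunneth} yields $\Hom_G(\overline V,V)=0$. A self-conjugate constituent of $V\oplus\overline V$ would occur in both summands, so there is none. If $X'$ itself is rigid, then \eqref{kunneth} gives $V=0$.
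\end{proof}

Conversely, a group of complex type determines a rigid action on a torus. In general this action has fixed points.

\begin{proposition}\label{torus}
Let $\Gamma$ be of complex type, $\Lambda\simeq\ZZ^m$ a normal subgroup of finite index and $G:=\Gamma/\Lambda$. Then $\Gamma$ acts by complex affine maps on a complex vector space $V$ in such a way that:
\begin{enumerate}
\item $\Lambda$ acts faithfully, by the translations of a lattice of full rank,
\item the induced action of $G$ on $T:=V/\Lambda$ is rigid,
\item $T$ is projective.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $H^2(G,\Lambda\otimes\RR)=0$, the inclusion of $\Lambda$ in $\Lambda\otimes\RR$ extends to a homomorphism $\Gamma\to(\Lambda\otimes\RR)\rtimes G$ over $G$. Thus $\Gamma$ acts affinely on $\Lambda\otimes\RR$. The irreducible constituents of $\Lambda\otimes\CC$ come in pairs of distinct conjugates. Choose one from each pair and let $V$ be the sum of their isotypic components. Then
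\[
\Lambda\otimes\CC=V\oplus\overline V\qquad\text{and}\qquad\Hom_G(\overline V,V)=0 .
\]
The projection $\Lambda\otimes\RR\to V$ is a $G$-equivariant isomorphism of real vector spaces, which proves (1) and (2).

Statement (3) is Ekedahl's theorem \cite{CD}. Here it can be seen as follows. We have $V^\ast\simeq\overline V$, so $H^{2,0}(T)^G\subset\Hom_G(V,V^\ast)=0$. Hence $H^2(T,\RR)^G$ is a rational subspace of type $(1,1)$. The K\"ahler classes form a non-empty open subset of it, which contains a rational class.
\end{proof}

\section{A cyclically symmetric triangulation}\label{sectri}

Fix an integer $d\geq 2$. We consider real $d\times d$ matrices $x=(x_{ij})$, with rows indexed by $i\in\{1,\ldots,d\}$ and columns indexed by $j\in\ZZ_d$. Let $e_{ij}$ be the standard basis, $r_i(x)$ the sum of the $i$-th row, and
\[
N:=\{x\in\ZZ^{d\times d}\mid r_1(x)\equiv\ldots\equiv r_d(x)\bmod d\},\qquad C:=\RR_{\geq0}^{d\times d}.
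\]
The \emph{height} of $x$ is $\frac1d\sum_ir_i(x)$. The following elements of $N\cap C$ have height one:
\begin{align*}
\sS&:=\{e_{1j_1}+\ldots+e_{dj_d}\mid j_1,\ldots,j_d\in\ZZ_d\},\\
\sV_i&:=\Big\{\sum_jv_je_{ij}\ \Big\vert\ v_j\in\ZZ_{\geq0},\ \sum_jv_j=d\Big\},\qquad 1\leq i\leq d.
\end{align*}
We put $\sA:=\sS\cup\sV_1\cup\ldots\cup\sV_d$. All these sets are preserved by the cyclic shift of the columns $\tau\colon e_{ij}\mapsto e_{i,j+1}$. This section is devoted to the following result.

\begin{theorem}\label{triang}
There is a $\tau$-invariant fan $\Sigma$ with support $C$ such that:
\begin{enumerate}
\item each cone of $\Sigma$ is generated by a subset of $\sA$ which is part of a basis of $N$,
\item the maximal cones of $\Sigma$ are the domains of linearity of a convex piecewise linear function on $C$ with rational values on $N\cap C$.
\end{enumerate}
\end{theorem}

\begin{rem}
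On the face given by a single row, $\Sigma$ will be the classical alcove triangulation of a dilated simplex (cf. \cite{DHZ}). Our use of maxima and minima is a periodic version of the sorting argument in \cite[Chapter 14]{St}. A cyclically symmetric regular triangulation of a product of two simplices was found by Ceballos, Padrol and Sarmiento \cite{CPS}. Here we have to treat the product of $d$ simplices spanned by $\sS$ and the $d$ dilated simplices spanned by the $\sV_i$ at the same time.
\end{rem}

A \emph{decomposition} of $x\in C$ is a function $\lambda\colon\sA\to\RR_{\geq0}$ with $\sum_v\lambda(v)v=x$. The decompositions of $x$ form a polytope, which is non-empty because $de_{ij}\in\sA$. For a function $\omega$ on $\sA$ we write $\omega(\lambda):=\sum_v\lambda(v)\omega(v)$. We shall single out one decomposition of each lattice point by minimizing $\tau$-invariant functions.

To define them, we unroll the columns. Put
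\begin{align*}
L&:=\{a\in\ZZ^d\mid 0\leq a_{i+1}-a_i\leq d-1\text{ for }1\leq i<d\},\\
L'&:=\{b\in\ZZ^{\ZZ_d}\mid b_j-b_{j-1}\geq-1\text{ for all }j\in\ZZ_d\},
\end{align*}
and consider the surjective maps
\begin{align*}
\pi&\colon L\to\sS,& a&\mapsto\sum_ie_{i,\,a_i\bmod d},\\
\pi_i&\colon L'\to\sV_i,& b&\mapsto\sum_j(1+b_j-b_{j-1})e_{ij}.
\end{align*}
Their fibres are the orbits of the translation by $d\one$ resp. $\one$, where $\one:=(1,\ldots,1)$. We order $L$ and $L'$ componentwise. Both sets are closed under the componentwise maximum $\vee$ and minimum $\wedge$, and
\begin{equation}\label{modular}
\pi(a\vee b)+\pi(a\wedge b)=\pi(a)+\pi(b).
\end{equation}
The same identity holds for $\pi_i$. The quadratic form $q(a):=d\sum_ka_k^2-(\sum_ka_k)^2$ is invariant under permutations of the coordinates and under translation by $\one$. With the notation $c^+:=\max(c,0)$, it satisfies
\begin{equation}\label{submodular}
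q(a)+q(b)-q(a\vee b)-q(a\wedge b)=2\sum_k(a_k-b_k)^+\cdot\sum_k(b_k-a_k)^+ .
\end{equation}
The right hand side is positive if $a$ and $b$ are incomparable.

We define functions $\omega_0,\ldots,\omega_d$ on $\sA$ by the table below:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
& $\quad\omega_0\quad$ & $\quad\omega_k\ \ (1\leq k<d)\quad$ & $\quad\omega_d\quad$\\
\hline\hline
$\pi(a)\in\sS$ & $-1$ & $a_{k+1}-a_k$ & $q(a)$\\
$\pi_i(b)\in\sV_i$ & $0$ & $0$ & $q(b)$\\
\hline
\end{tabular}
\end{center}
They are $\tau$-invariant, because $\tau$ lifts to the translation by $\one$ on $L$ and to a cyclic permutation of the coordinates on $L'$.

\begin{definition}
1) A decomposition $\lambda$ of $x$ is {\em minimal} if the vector $(\omega_0(\lambda),\ldots,\omega_d(\lambda))$ is lexicographically smallest among all decompositions of $x$.

2) A {\em staircase in $L$ of period $t>0$} is a non-decreasing, right continuous map $\alpha\colon\RR\to L$ with $\alpha(u+t)=\alpha(u)+d\one$. It defines a function $\lambda_\alpha$ on $\sS$ of total mass $t$:
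\[
\lambda_\alpha(v):=\text{length of }\{u\in[0,t)\mid\pi(\alpha(u))=v\}.
\]
Staircases in $L'$ and their functions on $\sV_i$ are defined in the same way, with $\one$ and $\pi_i$ in place of $d\one$ and $\pi$.
\end{definition}

Note that $\lambda_\alpha$ does not change if we translate the variable $u$.

\begin{lemma}\label{stair}
Let $\lambda$ be a minimal decomposition. Then its restriction to each of the sets $\sS,\sV_1,\ldots,\sV_d$ is either zero or defined by a staircase.
\end{lemma}

\begin{proof}
We treat $\sS$; the argument for $\sV_i$ is the same. Let $K$ be the set of all $a\in L$ with $\lambda(\pi(a))>0$. Assume that $a,b\in K$ are incomparable. We remove a small mass from each of $\pi(a)$ and $\pi(b)$, and add the same mass to each of $\pi(a\vee b)$ and $\pi(a\wedge b)$. By \eqref{modular} we obtain a decomposition of the same point. The values of $\omega_0,\ldots,\omega_{d-1}$ are unchanged, while $\omega_d$ decreases by \eqref{submodular}. This contradicts minimality.

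Hence $K$ is totally ordered. It is a union of finitely many, say $m$, orbits of the translation by $d\one$. If $m>0$, we can list it as an increasing sequence $(a^{(k)})_{k\in\ZZ}$ with $a^{(k+m)}=a^{(k)}+d\one$. Let $\alpha$ take these values successively, on half-open intervals of length $\lambda(\pi(a^{(k)}))$.
\end{proof}

\begin{proposition}\label{unique}
Every $x\in N\cap C$ has exactly one minimal decomposition, and this decomposition has integer values.
\end{proposition}

\begin{proof}
Minimal decompositions exist by compactness. Let $\lambda$ be one of them, and let $t:=r_{i_0}(x)$ be the smallest row sum of $x$. No decomposition has mass greater than $t$ on $\sS$. On the other hand we can subtract $t$ elements of $\sS$ from $x$ without leaving $C$. Since $\lambda$ minimizes $\omega_0$, its mass on $\sS$ is $t$.

\smallskip
\underline{The restriction to $\sS$:} we may assume that $t>0$. A staircase $\alpha$ in $L$ of period $t$ is determined by the numbers
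\[
y_i(j):=\min\{u\mid\alpha_i(u)\geq j\},\qquad 1\leq i\leq d,\quad j\in\ZZ,
\]
since $\alpha_i(u)=j$ precisely for $y_i(j)\leq u<y_i(j+1)$. In particular, the entry of $\sum_v\lambda_\alpha(v)v$ at position $(i,j)$ is $y_i(j+1)-y_i(j)$. After translating $u$, we may assume that $y_{i_0}(0)=0$. The staircases normalized in this way and satisfying $x-\sum_v\lambda_\alpha(v)v\in C$ correspond to the real solutions of
\begin{equation}\label{system}
\begin{gathered}
y_{i_0}(0)=0,\qquad y_i(j+d)=y_i(j)+t,\\
0\leq y_i(j+1)-y_i(j)\leq x_{ij},\\
y_{i+1}(j)\leq y_i(j)\leq y_{i+1}(j+d-1)\qquad(i<d).
\end{gathered}
\end{equation}
The last line expresses the condition $\alpha_i\leq\alpha_{i+1}\leq\alpha_i+d-1$. Let $P$ be the set of solutions. For each of them, $\lambda_\alpha$ extends to a decomposition of $x$ by means of the vectors $de_{ij}$.

Since $r_{i_0}(x)=t$, every solution satisfies $y_{i_0}(j+1)-y_{i_0}(j)=x_{i_0j}$. Thus the function $y_{i_0}$ is the same for all $y\in P$, and the last line of \eqref{system} shows that $P$ is a bounded polytope. Moreover, $P$ is closed under $\vee$ and $\wedge$, because apart from the normalization it is defined by bounds on differences of coordinates.

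Put $f_i(y):=\sum_{j=0}^{d-1}y_i(j)$. The number $\alpha_{k+1}(u)-\alpha_k(u)$ counts the integers $j$ with $y_{k+1}(j)\leq u<y_k(j)$. Integrating over a period, we find
\[
\omega_k(\lambda_\alpha)=f_k(y)-f_{k+1}(y),\qquad 1\leq k<d.
\]
Let $P_0$ be the face of $P$ on which these $d-1$ linear functions are lexicographically minimal. By Lemma \ref{stair}, the restriction of $\lambda$ to $\sS$ is given by a point of $P$. This point lies in $P_0$, because $\omega_1,\ldots,\omega_{d-1}$ vanish outside $\sS$.

We claim that $P_0$ is a single point. The function $f_{i_0}$ and the differences $f_k-f_{k+1}$ are constant on $P_0$, hence so are all $f_i$. Let $y,y'\in P_0$. The points $y\vee y'$ and $y\wedge y'$ of $P$ have midpoint $(y+y')/2\in P_0$, so they belong to the face $P_0$. They satisfy $y\vee y'\geq y\wedge y'$ and have the same sums $f_i$. Therefore they are equal, i.e., $y=y'$.

Thus $P_0=\{y\}$ is a vertex of $P$. All constants in \eqref{system} are integers, so for each $0\leq\theta<1$ the componentwise integral part $\lfloor y+\theta\rfloor$ is again a solution. Since
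\[
y=\int_0^1\lfloor y+\theta\rfloor\,d\theta,
\]
the vertex $y$ is a convex combination of integral points of $P$, hence integral. The corresponding staircase jumps only at integers. This shows that the restriction of $\lambda$ to $\sS$ is integral and determined by $x$.

\smallskip
\underline{The restriction to $\sV_i$:} by the above, $w:=x-\sum_{v\in\sS}\lambda(v)v$ is an integral matrix determined by $x$. Its $i$-th row is $\sum_{v\in\sV_i}\lambda(v)v$. The mass of $\lambda$ on $\sV_i$ is $s:=(r_i(x)-t)/d$, which is an integer because $x\in N$. Assume that $s>0$, and let $\beta$ be a staircase in $L'$ of period $s$ as in Lemma \ref{stair}. Each $\beta_j$ is integer valued, non-decreasing and right continuous, and increases by $1$ over a period. Hence there are real numbers $c_j$ with
\[
\beta_j(u)=\Big\lfloor\frac{u+c_j}{s}\Big\rfloor,\qquad\text{so that}\qquad\int_0^s\beta_j(u)\,du=c_j .
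\]
After translating $u$, we may assume that $c_0=0$. By the definition of $\pi_i$,
\[
w_{ij}=\int_0^s\big(1+\beta_j(u)-\beta_{j-1}(u)\big)\,du=s+c_j-c_{j-1}.
\]
So the $c_j$ are integers determined by $w$. Again the staircase is determined by $x$ and jumps only at integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triang}]
We first replace the lexicographic order by a single function. A \emph{circuit} is a non-zero linear relation $c\colon\sA\to\RR$ among the elements of $\sA$ with minimal support. Up to scaling there are finitely many circuits. We can therefore choose a rational number $\varepsilon>0$ such that the $\tau$-invariant function
\[
\omega:=\omega_0+\varepsilon\omega_1+\ldots+\varepsilon^d\omega_d
\]
is negative on each circuit $c$ for which $(\omega_0(c),\ldots,\omega_d(c))$ is lexicographically negative.

Let $\lambda$ be a decomposition of $x$ which minimizes $\omega$, and assume that some decomposition $\lambda'$ of $x$ is lexicographically smaller. Like any linear relation, $\lambda'-\lambda$ is a sum of circuits whose non-zero entries have the same signs as the corresponding entries of $\lambda'-\lambda$. One of these circuits, say $c$, is lexicographically negative. Then $\lambda+c$ is a decomposition of $x$ with a smaller value of $\omega$, which is absurd. Hence $\lambda$ is minimal. By Proposition \ref{unique}, for $x\in N\cap C$ there is exactly one decomposition minimizing $\omega$, and it is integral.

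Let $\Sigma$ be the regular subdivision of $C$ defined by $\omega$ (cf. \cite[Chapter 8]{St}). Its cones are generated by the sets
\[
B=\{v\in\sA\mid\ell(v)=\omega(v)\},
\]
where $\ell$ is a linear form with $\ell\leq\omega$ on $\sA$. Its maximal cones are the domains of linearity of the convex function $x\mapsto\min_\lambda\omega(\lambda)$, and it is $\tau$-invariant.

Every decomposition supported on $B$ minimizes $\omega$. A non-trivial integral relation among the elements of $B$ would give two such decompositions of one point of $N\cap C$, so $B$ is linearly independent. By integrality, each point of $N$ in the cone over $B$ is an integral combination of $B$. Thus $B$ is part of a basis of $N$.
\end{proof}

\section{Rigid quotients of products of Fermat hypersurfaces}\label{secfermat}

In this section $d=3$ or $d\geq5$, not necessarily a prime. We consider the Fermat hypersurface
\[
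Y:=\Big\{\sum_{j\in\ZZ_d}z_j^d=0\Big\}\subset\PP^{d-1}.
\]
It carries a holomorphic volume form $\Omega_Y$, defined as a residue, and no non-zero holomorphic $k$-forms for $0<k<d-2$. The group $A:=\mu_d^d/\mu_d$ of diagonal matrices modulo scalars acts faithfully on $Y$. The determinant $\det\colon A\to\mu_d$ is well defined, and $a^\ast\Omega_Y=\det(a)\Omega_Y$. We write
\[
A_0:=\ker(\det),\qquad\sigma:=\diag(\zeta_d,1,\ldots,1),
\]
and denote the cyclic shift of the coordinates again by $\tau$.

\begin{definition}
We put $W:=Y^d$ and $Q_d:=W/H$, where
\[
H:=\{(a_1,\ldots,a_d)\in A^d\mid\det(a_1)=\ldots=\det(a_d)\}.
\]
\end{definition}

The group $H$ preserves the volume form of $W$. Hence $Q_d$ is a Gorenstein variety of dimension $n:=d(d-2)$ with trivial canonical sheaf. We let $\tau$ act simultaneously on all factors of $W$. Then $H$ is normal in $A^d\rtimes\langle\tau\rangle$, so this group acts on $Q_d$.

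\begin{proposition}\label{resolution}
There is a projective crepant resolution $\rho\colon M_d\to Q_d$ to which the action of $A^d\rtimes\langle\tau\rangle$ lifts.
\end{proposition}

\begin{proof}
We first resolve the ambient space. Let $\Pi:=(\PP^{d-1})^d$, with homogeneous coordinates $z_{ij}$ on the $i$-th factor. The fan of $\Pi$ lies in $(\RR^d/\RR\one)^d$. Its cones are the images of the faces $C_I:=\RR_{\geq0}^I$ of $C$, where $I$ is a set of positions $(i,j)$ which contains no complete row. The group $H$ is the image of $N$ under $x\mapsto(\zeta_d^{x_{ij}})$. Therefore $\Pi/H$ is the toric variety with the same fan whose lattice, after scaling by $d$, is the image $\overline N$ of $N$.

For $I$ as above, $\RR^I$ maps injectively to $(\RR^d/\RR\one)^d$, and its points which map to $\overline N$ are those of $N\cap\RR^I$. Indeed, assume that $x\in N$ maps into the image of $\RR^I$. Then the entries of the $i$-th row of $x$ outside $I$ are all equal to one integer $c_i$, and subtracting $c_i\one$ from this row does not leave $N$.

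Consequently, the restrictions of the fan $\Sigma$ of Theorem \ref{triang} to the faces $C_I$ define a toric morphism $\widehat\Pi\to\Pi/H$. By (1) the variety $\widehat\Pi$ is smooth, and by (2) the morphism is projective. It is crepant, because the primitive generators $de_{ij}$ of the rays of $C_I$ and those of the new rays all have height one. The group $A^d$ acts through the torus, and $\tau$ preserves $N$ and $\Sigma$. So the action of $A^d\rtimes\langle\tau\rangle$ lifts to $\widehat\Pi$.

Let $M_d\subset\widehat\Pi$ be the preimage of $Q_d$. It is projective and invariant. To describe it locally, take $w\in W$ and let $I$ be the set of positions of the vanishing coordinates of $w$. In each factor at least two coordinates of $w$ are non-zero. We set one of them equal to $1$ and replace a second one by the Fermat polynomial $F_i:=\sum_jz_{ij}^d$. We obtain local coordinates of $\Pi$ at $w$ consisting of the $z_{ij}$ with $(i,j)\in I$, of $n-|I|$ further $z_{ij}$, and of $F_1,\ldots,F_d$. The stabilizer $H_w$ acts diagonally on the first group of coordinates and trivially on the others. Near the image of $w$, the morphism $\widehat\Pi\to\Pi/H$ is the pull-back of the toric crepant resolution $U\to\CC^I/H_w$ given by $\Sigma|_{C_I}$. It thus has the form
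\[
U\times\CC^{n-|I|}\times\CC^d\longrightarrow(\CC^I/H_w)\times\CC^{n-|I|}\times\CC^d,
\]
and $Q_d$ is the zero locus of the last $d$ coordinates. Hence $M_d\to Q_d$ is a crepant resolution.
\end{proof}

The Hodge numbers of $M_d$ can be read off from the action of $H$. Let $h\in H$ and let $F$ be a connected component of the fixed locus $W^h$. Write the eigenvalues of $h$ on the tangent space of $W$ at a point of $F$ as $\exp(2\pi\sqrt{-1}\theta_k)$ with $0\leq\theta_k<1$, and put $\age(h,F):=\sum_k\theta_k$. We use the following form of the McKay correspondence.

\begin{theorem}[\cite{Ba}, \cite{Ya}]\label{mckay}
Let $H$ be a finite abelian group acting faithfully on a projective manifold $W$ and preserving a holomorphic volume form. For any projective crepant resolution $M\to W/H$ we have
\[
h^{k,l}(M)=\sum_{h\in H}\dim\Big(\bigoplus_{F\subset W^h}H^{k-\age(h,F),\,l-\age(h,F)}(F)\Big)^H .
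\]
\end{theorem}

Here the age of an element $h\neq1$ is a positive integer, and its fixed locus has codimension at least two.

\begin{theorem}\label{Md}
The manifold $M_d$ is a simply connected rigid Calabi-Yau manifold of dimension $d(d-2)$. It has an automorphism of order $d$ which multiplies the volume form by $\zeta_d$.
\end{theorem}

\begin{proof}
The canonical bundle of $M_d$ is trivial, since $\rho$ is crepant. The required automorphism is induced by $(\sigma,1,\ldots,1)\in A^d$.

For $d=3$ the group $A_0$ acts on the elliptic curve $Y$ by translations, and $Y/A_0$ is again the Fermat elliptic curve $E$. Thus $Q_3=E^3/\langle\zeta_3\cdot\Id\rangle$, and $M_3$ is its blow-up in the $27$ singular points. This is Beauville's threefold, for which the statement is known \cite{Be1}. From now on let $d\geq5$.

\smallskip
\underline{The fundamental group:} by Lefschetz' theorem $W$ is simply connected. By Armstrong's theorem \cite{Ar}, $\pi_1(Q_d)$ is then the quotient of $H$ by the subgroup generated by the elements with fixed points. The differences of elements of $\sS$ generate the integral matrices with zero row sums. Hence $N$ is generated by $\sS$ and the $de_{ij}$, and $H$ is generated by the image of $\sS$. The image of $e_{1j_1}+\ldots+e_{dj_d}$ fixes the non-empty set $W\cap\{z_{1j_1}=\ldots=z_{dj_d}=0\}$. Therefore $Q_d$ is simply connected. So is $M_d$, because resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Ko}.

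\smallskip
\underline{Holomorphic forms:} a basis of the holomorphic forms on $W$ is given by the products of the volume forms of the factors in a subset $J\subset\{1,\ldots,d\}$. The group $H$ acts on such a product by $\det(a_1)^{|J|}$. This character is trivial only for $|J|=0$ and $|J|=d$. By Theorem \ref{mckay} we get $h^{k,0}(M_d)=0$ for $0<k<n$.

\smallskip
\underline{Rigidity:} since $\Theta_{M_d}\simeq\Omega^{n-1}_{M_d}$, we have to show that $h^{n-1,1}(M_d)=0$. In Theorem \ref{mckay} the identity contributes
\[
H^{n-1,1}(W)^H\simeq H^1(W,\Theta_W)^H\simeq\big(H^1(Y,\Theta_Y)^A\big)^{\oplus d}.
\]
Here we use K\"unneth's formula and the fact that $H$ surjects onto each factor $A$. Since $\dim Y\geq3$, the $A$-module $H^1(Y,\Theta_Y)$ is the part of degree $d$ of the Jacobian ring of $Y$. A basis is given by the monomials of degree $d$ with all exponents at most $d-2$. None of them is $A$-invariant, so the identity contributes nothing.

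An element $h=(a_1,\ldots,a_d)\neq1$ can only contribute through the groups $H^{n-2,0}(F)$ of components of age one. Such a group vanishes unless $F$ has codimension two. If $\det(a_1)\neq1$, then all $a_i$ are non-trivial and $W^h$ has codimension at least $d$. If $\det(a_1)=1$, then each $a_i\neq1$ preserves $\Omega_Y$ and has a fixed locus of codimension at least two. Up to the order of the factors, a component of codimension two is therefore of the form
\[
F=Y'\times Y^{d-1},\qquad Y':=Y\cap\{z_j=z_{j'}=0\}.
\]
The subgroup $A_0\times1\times\ldots\times1$ of $H$ preserves $F$. So it suffices to show that $H^0(Y',K_{Y'})^{A_0}=0$.

The variety $Y'$ is the Fermat hypersurface of degree $d$ in $\PP^{d-3}$. By adjunction, $H^0(Y',K_{Y'})$ has a basis of eigenvectors indexed by the monomials $\prod_{l\neq j,j'}z_l^{m_l}$ of degree two. The element $\diag(t_0,\ldots,t_{d-1})\in A$ multiplies such a vector by
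\[
\prod_{l\neq j,j'}t_l^{m_l+1}.
\]
Choose an index $l\neq j,j'$ and put $t_l=\zeta_d$, $t_j=\zeta_d^{-1}$, with all other entries equal to $1$. This element of $A_0$ acts by $\zeta_d^{m_l+1}$, which is different from $1$ because $1\leq m_l+1\leq3<d$.
\end{proof}

\section{Free actions}

\subsection{Groups of prime order}\

Let $d=p$ be an odd prime. We start with a single Fermat hypersurface.

\begin{lemma}\label{shift}
For each $a\in A$ the automorphism $\tau a$ of $Y$ satisfies $(\tau a)^p=1$. If $\det(a)=1$, then it has no fixed points.
\end{lemma}

\begin{proof}
We represent $a$ by a diagonal matrix with entries in $\mu_p$. Then $(\tau a)^p=\det(a)\cdot\Id$ as a matrix, which proves the first claim. Assume that $\det(a)=1$ and let $z$ be an eigenvector of $\tau a$. Its eigenvalue lies in $\mu_p$. Hence consecutive coordinates of $z$ differ by a factor in $\mu_p$, and $\sum_jz_j^p=pz_0^p\neq0$.
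\end{proof}

\begin{proposition}\label{odd}
For an odd prime $p$, the automorphism
\[
g:=(\tau\sigma,\tau\sigma^2,\ldots,\tau\sigma^p)
\]
of $W$ induces a free action of $\ZZ_p$ on $M_p$.
\end{proposition}

\begin{proof}
By Proposition \ref{resolution} the automorphism $g$ acts on $M_p$, and $g^p=1$ by Lemma \ref{shift}. Let $h=(a_1,\ldots,a_p)\in H$ and let $\delta\in\mu_p$ be the common determinant of the $a_i$. There is an index $i$ with $\zeta_p^i\delta=1$. On the $i$-th factor $gh$ acts as $\tau\sigma^ia_i$, and $\det(\sigma^ia_i)=1$. By Lemma \ref{shift}, $gh$ has no fixed points on $W$. This holds for all $h\in H$, so $g$ has no fixed points on $Q_p$, and therefore none on $M_p$. Since $p$ is prime, the action of $\langle g\rangle$ is free.
\end{proof}

For $p=2$ we use one of Schoen's fibre products. Free actions on threefolds of this kind by translations are well known, see e.g. \cite{BD}.

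\begin{proposition}\label{even}
There is a simply connected rigid Calabi-Yau threefold $M_2$ with a free action of $\ZZ_2$.
\end{proposition}

\begin{proof}
Let $S\to\PP^1$ be the rational elliptic surface with singular fibres of types $I_4,I_4,I_2,I_2$. Its Mordell-Weil group is $\ZZ_4\times\ZZ_2$, see \cite{Be0,MP}. The fibre product $Z:=S\times_{\PP^1}S$ has only nodes, located at the pairs of nodes of a singular fibre. By Schoen \cite{Sch}, any projective small resolution of $Z$ is a simply connected rigid Calabi-Yau threefold.

We number the components $D_k$ of a fibre $I_m$ cyclically by $k\in\ZZ_m$, in such a way that $D_0$ meets the zero section $O$. A section $s$ of order two meets $D_0$ or $D_{m/2}$. Let $R(s)$ be the set of singular fibres in which it meets $D_{m/2}$. The height of $s$ is zero, so Shioda's formula \cite[Theorem 8.6]{Sh} reads
\[
\sum_{I_m\in R(s)}\frac m4=2+2(s\cdot O).
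\]
The left hand side is at most $3$. Hence $s$ is disjoint from $O$, and $R(s)$ consists either of both fibres $I_4$, or of one fibre $I_4$ and both fibres $I_2$. Two distinct sections $s,s'$ of order two have distinct sets, since otherwise $R(s-s')$ would be empty. So all three possibilities occur. Let $s_1,s_2$ be the two sections whose sets contain the fibres $I_2$.

The translation by $s_i$ has no fixed points on the smooth fibres. It has none on the fibres in $R(s_i)$ either, where it rotates the $m$-gon by a half turn. Each singular fibre belongs to $R(s_1)\cup R(s_2)$. Thus the translation $g$ by $(s_1,s_2)$ is a fixed point free involution of $Z$.

Let $D\subset Z$ be the union, over the four singular fibres, of the surfaces $D_k\times D_l$ with $k+l$ even. The involution $g$ adds $(2,0)$, $(0,2)$ or $(1,1)$ to $(k,l)$, so it preserves $D$. Near a node, $Z$ has an equation $uv=u'v'$ such that $D$ is defined by the product of the ideals $(u,u')$ and $(v,v')$. Since $u/u'=v'/v$, these two ideals have the same blow-up, which is a small resolution. Away from the nodes $D$ is a Cartier divisor. Hence the blow-up $M_2$ of $Z$ along $D$ is a projective small resolution, on which $g$ acts without fixed points.
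\end{proof}

\begin{proof}[Proof of Theorem \ref{3}]
By Theorem \ref{Md} and Propositions \ref{odd} and \ref{even}, the group $\ZZ_p$ acts freely on the simply connected rigid Calabi-Yau manifold $M_p$. The quotient is projective, has fundamental group $\ZZ_p$, and is \'etale rigid by Remark \ref{basic} 1). Assume that a generator multiplies the volume form by $\xi$. Since $M_p$ has odd dimension, the holomorphic Lefschetz formula gives $1-\overline\xi=0$. So the canonical bundle of the quotient is trivial.
\end{proof}

\subsection{Arbitrary groups}\

We pass to arbitrary finite groups by inducing up from the subgroups of prime order. This device is familiar from the proof of the Auslander-Kuranishi theorem on flat manifolds (cf. \cite[Chapter III]{Ch}).

\begin{proposition}\label{induction}
Let $G$ be a finite group and $\chi\colon G\to\CC^\ast$ a homomorphism. Then $G$ acts freely on a product $M$ of simply connected rigid Calabi-Yau manifolds, in such a way that each $\gamma\in G$ multiplies the volume form of $M$ by $\chi(\gamma)$.
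\end{proposition}

\begin{proof}
For each subgroup $K\leq G$ of prime order $p$ we choose a free action of $K$ on $M_p$ and put
\[
M_K:=\{f\colon G\to M_p\mid f(kx)=kf(x)\text{ for all }k\in K,\ x\in G\}\simeq M_p^{[G:K]}.
\]
The group $G$ acts holomorphically on $M_K$ by $(\gamma f)(x):=f(x\gamma)$. For $1\neq k\in K$ we have $(kf)(1)=kf(1)\neq f(1)$, so $K$ acts freely on $M_K$. A non-trivial stabilizer would contain a subgroup of prime order. Hence the diagonal action of $G$ on $M':=\prod_KM_K$ is free.

Let $\chi'$ be the character by which $G$ acts on the volume form of $M'$, and let $d\geq5$ be a multiple of $|G|$. By Theorem \ref{Md}, the group $\mu_d$ acts on $M_d$ and multiplies its volume form by the tautological character. We let $G$ act on $M_d$ through $\chi/\chi'\colon G\to\mu_d$ and put $M:=M'\times M_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1}]
Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{necessary}.

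Assume (3), and take $\Lambda$, $G$ and $T=V/\Lambda$ as in Proposition \ref{torus}. Let $\chi$ be the inverse of the character by which $G$ acts on the volume form of $T$, and let $M$ be given by Proposition \ref{induction}. The diagonal action of $G$ on $T\times M$ is free and preserves the volume form. Therefore
\[
X:=(T\times M)/G
\]
is a projective manifold with trivial canonical bundle. The group $\Gamma$ acts freely and properly discontinuously on the simply connected manifold $V\times M$ with quotient $X$, so $\pi_1(X)\simeq\Gamma$. By Remark \ref{basic} the manifold $M$ is rigid and
\[
H^1(X,\Theta_X)\simeq\Hom_G(\overline V,V)\oplus H^1(M,\Theta_M)^G=0.
\]
Finally, we may multiply $M$ by copies of $M_3$ and $M_7$ with trivial $G$-action. Their dimensions $3$ and $35$ are coprime, so we reach every sufficiently large dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2}]
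We apply Proposition \ref{induction} with $\chi=1$. The finite unramified covers of $M/G$ are free quotients of the rigid manifold $M$, hence rigid. The converse is part of Proposition \ref{necessary}.
\end{proof}

A group of odd order has no self-conjugate irreducible representation besides the trivial one, and the multiplicity of the trivial representation in $\Lambda\otimes\CC$ is the first Betti number of $\Gamma$. Thus Theorem \ref{1} has the following special case.

\begin{corollary}
Let $\Gamma$ be a finitely generated virtually abelian group whose holonomy representation has an image of odd order. Then $\Gamma$ is the fundamental group of a rigid projective manifold with trivial canonical bundle if and only if its abelianisation is finite.
\end{corollary}

\begin{rem}\label{noshortcut}
1) The orbifold fundamental group of a rigid action on a torus is of complex type. So the crystallographic groups which distinguish the singular quotients in \cite{BG} are ordinary fundamental groups of smooth rigid manifolds with trivial canonical bundle. The same is true of the triangle groups $\mathbb T(3,3,3)$, $\mathbb T(2,4,4)$ and $\mathbb T(2,3,6)$. In contrast, $\ZZ^{2k}\rtimes\{\pm1\}$ does not occur for any $k\geq1$.

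2) Irreducible examples as in Theorem \ref{3} cannot be avoided in a proof of Theorem \ref{1}. Let $X$ be a rigid compact K\"ahler manifold with $c_1=0$ and $\pi_1(X)\simeq\ZZ_p$. A generator permutes the irreducible factors of the universal cover \cite{Be2}, and it has fixed points on the product of any $p$ factors which it permutes cyclically. So it must preserve some irreducible factor and act on it freely and rigidly.
\end{rem}

\begin{thebibliography}{DHZ98}

\bibitem[Ar68]{Ar} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem[Ba99]{Ba} V. V. Batyrev, \emph{Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs}, J. Eur. Math. Soc. \textbf{1} (1999), 5--33.

\bibitem[BC18]{BC} I. Bauer and F. Catanese, \emph{On rigid compact complex surfaces and manifolds}, Adv. Math. \textbf{333} (2018), 620--669.

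\bibitem[BG21]{BG} I. Bauer and C. Gleissner, \emph{Towards a classification of rigid product quotient varieties of Kodaira dimension 0}, arXiv:2101.06925.

\bibitem[BR09]{BR} O. Baues and J. Riesterer, \emph{Virtually abelian K\"ahler and projective groups}, arXiv:0911.2459.

\bibitem[Be82]{Be0} A. Beauville, \emph{Les familles stables de courbes elliptiques sur $\PP^1$ admettant quatre fibres singuli\`eres}, C. R. Acad. Sci. Paris \textbf{294} (1982), 657--660.

\bibitem[Be83a]{Be1} A. Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, Classification of algebraic and analytic manifolds (Katata, 1982), Progr. Math. \textbf{39}, Birkh\"auser, 1983, 1--26.

\bibitem[Be83b]{Be2} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[BD07]{BD} V. Bouchard and R. Donagi, \emph{On a class of non-simply connected Calabi-Yau threefolds}, arXiv:0704.3096.

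\bibitem[CD20]{CD} F. Catanese and A. Demleitner, \emph{Rigid group actions on complex tori are projective (after Ekedahl)}, Commun. Contemp. Math. \textbf{22} (2020).

\bibitem[CPS15]{CPS} C. Ceballos, A. Padrol and C. Sarmiento, \emph{Dyck path triangulations and extendability}, J. Combin. Theory Ser. A \textbf{131} (2015), 187--208.

\bibitem[Ch86]{Ch} L. S. Charlap, \emph{Bieberbach groups and flat manifolds}, Universitext, Springer, 1986.

\bibitem[CH07]{CH} S. Cynk and K. Hulek, \emph{Higher-dimensional modular Calabi-Yau manifolds}, Canad. Math. Bull. \textbf{50} (2007), 486--503.

\bibitem[DHZ98]{DHZ} D. I. Dais, M. Henk and G. M. Ziegler, \emph{All abelian quotient c.i.-singularities admit projective crepant resolutions in all dimensions}, Adv. Math. \textbf{139} (1998), 194--239.

\bibitem[DG23]{DG} A. Demleitner and C. Gleissner, \emph{The classification of rigid hyperelliptic fourfolds}, Ann. Mat. Pura Appl. \textbf{202} (2023).

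\bibitem[FS11]{FS} E. Freitag and R. Salvati Manni, \emph{On Siegel threefolds with a projective Calabi-Yau model}, arXiv:1103.2040.

\bibitem[GK22]{GK} C. Gleissner and J. Kotonski, \emph{Crystallographic groups and Calabi-Yau 3-folds of type $\mathrm{III}_0$}, arXiv:2204.01414.

\bibitem[GP90]{GP} B. R. Greene and M. R. Plesser, \emph{Duality in Calabi-Yau moduli space}, Nuclear Phys. B \textbf{338} (1990), 15--37.

\bibitem[Kol93]{Ko} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. \textbf{113} (1993), 177--215.

\bibitem[Kot25]{Kot} J. Kotonski, \emph{On the classification of rigid three-dimensional torus quotients with canonical singularities}, PhD thesis, University of Bayreuth, 2025.

\bibitem[MP86]{MP} R. Miranda and U. Persson, \emph{On extremal rational elliptic surfaces}, Math. Z. \textbf{193} (1986), 537--558.

\bibitem[Ra92]{Ran} Z. Ran, \emph{Deformations of manifolds with torsion or negative canonical bundle}, J. Algebraic Geom. \textbf{1} (1992), 279--291.

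\bibitem[Ru26]{Ru} N. Ruhland, \emph{On the Beauville dimension of finite abelian groups}, arXiv:2611.24773.

\bibitem[Sc88]{Sch} C. Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. \textbf{197} (1988), 177--199.

\bibitem[Sh90]{Sh} T. Shioda, \emph{On the Mordell-Weil lattices}, Comment. Math. Univ. St. Pauli \textbf{39} (1990), 211--240.

\bibitem[St96]{St} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series \textbf{8}, Amer. Math. Soc., 1996.

\bibitem[Ya04]{Ya} T. Yasuda, \emph{Twisted jets, motivic measures and orbifold cohomology}, Compos. Math. \textbf{140} (2004), 396--422.

\end{thebibliography}

\end{document}
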